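\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{Inverting a nonlocal gradient via the Laplacian of its kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the representation formula of Buccheri and Ponce for doubly homogeneous nonlocal gradients, with the estimates for all derivatives of the inverse kernel.
The proof consists of one application of Green's formula and a rescaling.
It handles all tails at once, includes dimension two, and does not require the kernel to be homogeneous.
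\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the reconstruction of a function \(u \in C_c^\infty(\R^d)\) from a \emph{nonlocal gradient}.
The model is the Riesz fractional gradient of order \(0<s<1\),
\[
\nabla^s u(x) = \int_{\R^d} (u(x)-u(x-z)) \frac{z}{|z|^{d+s+1}} \dif z,
\]
from which \(u\) is obtained by convolution with a multiple of \(x/|x|^{d-s+1}\); see \cite{SS} and \cite[Proposition~15.8]{Ponce}.
Up to a constant factor, \(\nabla^s\) is the case \(g(z) = 1/|z|^{d-1+s}\) of the following operator:

\begin{definition}
Given \(g \in C^\infty(\R^d\setminus\{0\})\) such that
\begin{equation}\label{eqIntegrability}
\int_{\R^d} \min{\{|z|,1\}}\,|\nabla g(z)| \dif z < \infty,
\end{equation}
the \emph{nonlocal gradient} of \(u \in C_c^\infty(\R^d)\) is
\[
\G u(x) = \int_{\R^d} (u(x-z)-u(x)) \nabla g(z) \dif z.
\]
\end{definition}

Buccheri and Ponce~\cite{BP} consider kernels that follow one power law near the origin and another at infinity:
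\begin{equation}\label{eqKernel}
g(x) =
\begin{cases}
a/|x|^{d-1+s} & \text{if } |x|\le r,\\
b/|x|^{d-1+t} & \text{if } |x|\ge R,
\end{cases}
\end{equation}
where \(0<r<R\), \(a>0\), \(b\ge0\), \(0<s<1\) and \(t>0\).
Their three families are the \emph{localized} kernels (\(b=0\)), those with an \emph{integrable tail} (\(b>0\), \(t>1\)) and the \emph{two-scale} kernels (\(b>0\), \(t<1\)).
They also require that
\begin{equation}\label{eqConvexity}
\left\{
\begin{aligned}
&g \in C^\infty(\R^d\setminus\{0\}) \text{ is radial,}\\
&f(\rho) \coloneqq \rho^{d-1}g(\rho e_1) \text{ is non-increasing and convex in } (0,\infty).
\end{aligned}
\right.
\end{equation}
Our purpose is to give a simple proof of their main result:

\begin{theorem}\label{theoremMain}
Let \(d\ge2\).
If \(g\) satisfies \eqref{eqKernel} and \eqref{eqConvexity}, then there is a smooth vector field \(V\colon\R^d\setminus\{0\}\to\R^d\) such that, for all \(u\in C_c^\infty(\R^d)\) and \(x\in\R^d\),
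\begin{equation}\label{eqRepresentation}
u(x) = V*\G u(x) \coloneqq \int_{\R^d} V(y)\cdot \G u(x-y)\dif y,
\end{equation}
and the integral converges absolutely.
For each multi-index \(\nu\),
\begin{equation}\label{eqPowerBounds}
|\partial^\nu V(x)| \le
\begin{cases}
C/|x|^{d-s+|\nu|} & \text{if } |x|\le1,\\
C/|x|^{d-1+|\nu|} & \text{if } |x|\ge1,
\end{cases}
\end{equation}
and when \(b>0\) and \(t<1\) the second bound improves to \(C/|x|^{d-t+|\nu|}\).
\end{theorem}

For \(d\ge3\) and the three families above, this is \cite[Theorem~3]{BP} together with the estimates stated after it, on which the Sobolev inequalities for \(\G\) in that paper are based.
The proof in \cite{BP} solves the equation \(\omega*g=1/|z|^{d-2}\).
It goes through the classification of radial homogeneous distributions, their Fourier transforms, the sign of an oscillatory integral, and an expansion of \(1/\widehat g\) at the origin that depends on the type of tail.

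Compactly supported kernels had been treated earlier.
Bellido, Cueto and Mora-Corral~\cite{BCMC} inverted the truncated Riesz gradient, and Bellido, Mora-Corral and Sch\"onberger~\cite[Theorem~5.2]{BMCS} a general class of radial kernels.
The latter work is the closest to ours.
It bounds \(\widehat g\) from below by means of a sine integral and estimates the derivatives of \(\widehat g\) before inverting the Fourier transform; see also \cite{HKM} for further use of these estimates.

Our starting point is that \eqref{eqConvexity} makes \(g\) subharmonic away from the origin, while by Green's formula the operator \(-\operatorname{div}\G\) has symbol
\begin{equation}\label{eqSymbol}
\psi(\xi) \coloneqq \int_{\R^d} (1-\cos(z\cdot\xi))\,\Delta g(z)\dif z.
\end{equation}
Here \(\Delta g\) is the pointwise Laplacian in \(\R^d\setminus\{0\}\).
The integral converges absolutely and its integrand is nonnegative, so there is no cancellation to analyze.
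We estimate \(\psi\) on a single annulus, and the other frequencies follow by rescaling \(g\).
No distributions, asymptotic expansions or separate cases are involved.

The size of \(V\) turns out to be governed by the mass
\[
M(\lambda) \coloneqq \int_{B_\lambda} g = \sigma_d\int_0^\lambda f,
\]
where \(\sigma_d\) is the area of \(\partial B_1\).
To make the rescaling available, we replace \eqref{eqKernel} with a condition that is invariant under dilations.
We call \(g\) \emph{admissible} if it is nonnegative, locally integrable in \(\R^d\) and not identically zero, satisfies \eqref{eqIntegrability} and \eqref{eqConvexity}, and there are constants \(0<\kappa\le1\) and \(A_\nu\) such that
\begin{equation}\label{eqDerivatives}
|x|^{|\nu|}\,|\partial^\nu g(x)| \le A_\nu\, g(\kappa x)
\quad\text{for all \(x\ne0\) and all multi-indices \(\nu\).}
\end{equation}
The factor \(\kappa\) allows \(g\) to have bounded support.
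Note that an admissible kernel is radially non-increasing, so that \(M>0\) in \((0,\infty)\).

\begin{theorem}\label{theoremGeneral}
Let \(d\ge2\).
If \(g\) is admissible and \(\int_0^1 \mathrm{d}\lambda/M(\lambda)<\infty\), then \eqref{eqRepresentation} holds, with absolute convergence, for a smooth vector field \(V\) in \(\R^d\setminus\{0\}\) that satisfies, for each multi-index \(\nu\),
\begin{equation}\label{eqMassBound}
|\partial^\nu V(x)| \le \frac{C}{|x|^{d-1+|\nu|}\,M(|x|)}
\quad\text{for all } x\ne0.
\end{equation}
\end{theorem}

Thus \(V\) is bounded by the kernel \(1/|x|^{d-1}\) of the classical representation formula divided by the mass of \(g\) in \(B_{|x|}\).
This single estimate contains all the regimes of Theorem~\ref{theoremMain}.
It also covers kernels that are nowhere homogeneous, such as \(\e^{-|x|}/|x|^{d-1+s}\), for which one takes \(\kappa=1/2\).

The tools we use are classical.
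Deducing the positivity of a Fourier transform from convexity goes back to P\'olya~\cite{Polya}, and \eqref{eqSymbol} is a L\'evy--Khintchine integral, which we estimate in the usual way; see e.g.~\cite{Grzywny}.
The monotonicity in hypothesis (H1) of \cite{BMCS} amounts to \(\Delta g\ge0\), and \eqref{eqDerivatives} is a global variant of the derivative bounds in their hypothesis (H2).
A related link with L\'evy operators, for the composition of \(\G\) with the \emph{nonlocal} divergence, is studied in \cite{BGR}.
Finally, we assemble \(V\) with Calder\'on's reproducing formula~\cite{Calderon}, as in the standard passage from symbols to kernels \cite[Chapter~VI, \S4]{Stein}.
The proof below does not depend on any result from these works.

We write \(\widehat u(\xi)=\int_{\R^d}\e^{-ix\cdot\xi}u(x)\dif x\).
Except in the statement and proof of Theorem~\ref{theoremMain}, where it may depend on \(g\), a constant \(C\) depends only on \(d\), \(\kappa\), the constants in \eqref{eqDerivatives} and the order of differentiation.
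Any further dependence is shown by a subscript.

\section{Relation between \texorpdfstring{\(\G u\) and \(\Delta g\)}{Gu and the Laplacian of g}}

We first justify that \(\psi\) is the symbol of \(-\operatorname{div}\G\):

\begin{proposition}\label{propositionSymbol}
If \(g\) is admissible, then the integral \eqref{eqSymbol} converges absolutely.
For every \(u\in C_c^\infty(\R^d)\), the field \(\G u\) is integrable and bounded, and
\[
-i\xi\cdot\widehat{\G u}(\xi) = \psi(\xi)\,\widehat u(\xi)
\quad\text{for all } \xi\in\R^d.
\]
\end{proposition}

The convexity and monotonicity of \(f\) give the following inequalities:

\begin{lemma}\label{lemmaElementary}
If \(g\) is admissible, then
\[
|z|^2\Delta g(z)\ge(d-1)\,g(z)\quad\text{for } z\neq0,
\qquad
\int_{\R^d}\min{\{|z|^2,1\}}\,\frac{g(\kappa z)}{|z|^2}\dif z\le \frac{2M(1)}{\kappa^{d}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaElementary}]
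Since \(g(z)=\rho^{1-d}f(\rho)\) with \(\rho=|z|\), we have
\[
\rho^{d+1}\Delta g(z)=\rho^2f''(\rho)-(d-1)\rho f'(\rho)+(d-1)f(\rho)\ge(d-1)f(\rho),
\]
which is the first inequality.
As \(f\) is non-increasing, the integral in the statement is at most
\[
\sigma_d\kappa^{1-d}\biggl(\int_0^1f(\kappa\rho)\dif\rho+f(\kappa)\int_1^\infty\frac{\mathrm{d}\rho}{\rho^2}\biggr)
\le2\sigma_d\kappa^{1-d}\int_0^1f(\kappa\rho)\dif\rho
=\frac{2M(\kappa)}{\kappa^{d}},
\]
and \(M(\kappa)\le M(1)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionSymbol}]
We have \(0\le1-\cos(z\cdot\xi)\le C_\xi\min{\{|z|^2,1\}}\), so \eqref{eqSymbol} converges absolutely by \eqref{eqDerivatives} and Lemma~\ref{lemmaElementary}.

The \(L^1\) and \(L^\infty\) norms of \(u(\cdot-z)-u\) are at most \(C_u\min{\{|z|,1\}}\).
By \eqref{eqIntegrability}, \(\G u\) is therefore integrable and bounded.
As in \cite[Section~2]{BMCS}, Fubini's theorem and the oddness of \(\nabla g\) give
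\[
\widehat{\G u}(\xi)
=\widehat u(\xi)\int_{\R^d}(\e^{-iz\cdot\xi}-1)\nabla g(z)\dif z
=-i\,\widehat u(\xi)\int_{\R^d}\sin(z\cdot\xi)\nabla g(z)\dif z.
\]
Hence,
\[
-i\xi\cdot\widehat{\G u}(\xi)
=-\widehat u(\xi)\int_{\R^d}\nabla_z\bigl(1-\cos(z\cdot\xi)\bigr)\cdot\nabla g(z)\dif z.
\]
It remains to apply Green's formula on annuli that exhaust \(\R^d\setminus\{0\}\).
By \eqref{eqDerivatives}, the boundary term on \(\partial B_\rho\) is at most \(C_\xi\min{\{\rho,1/\rho\}}f(\kappa\rho)\) in absolute value.
It tends to zero as \(\rho\to\infty\) because \(f\) is non-increasing, and as \(\rho\to0\) because \(\kappa\rho f(\kappa\rho)\le\int_0^{\kappa\rho}f\).
\end{proof}

\section{Positivity and regularity of the symbol}

We only need to control \(\psi\) in the annulus \(\Omega\coloneqq\{\xi\in\R^d: 1/2<|\xi|<1\}\).

\begin{proposition}\label{propositionAnnulus}
Let \(d\ge2\).
If \(g\) is admissible, then \(\psi\) is smooth in \(\Omega\) and, for each multi-index \(\nu\),
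\[
\psi\ge M(1)/32
\quad\text{and}\quad
|\partial^\nu\psi|\le CM(1)
\quad\text{in } \Omega.
\]
\end{proposition}

\begin{proof}
Let \(\xi\in\Omega\).
Since the integrand in \eqref{eqSymbol} is nonnegative, we may discard the region \(|z|\ge1\).
Using \(1-\cos\theta\ge\theta^2/4\) for \(|\theta|\le1\), Lemma~\ref{lemmaElementary} and the radial symmetry of \(g\), we get
\[
\psi(\xi)\ge\frac{d-1}{4}\int_{B_1}\frac{(z\cdot\xi)^2}{|z|^2}\,g(z)\dif z
=\frac{d-1}{4d}\,|\xi|^2M(1)\ge\frac{M(1)}{32}.
\]

For the derivatives, a rotation and a dilation move \(\xi\) from the cosine to the kernel:
\[
\psi(\xi)=\frac{1}{|\xi|^{d}}\,h\Bigl(\frac1{|\xi|}\Bigr),
\quad\text{where}\quad
h(\tau)\coloneqq\int_{\R^d}(1-\cos z_1)\,(\Delta g)(\tau z)\dif z.
\]
For \(\tau>1\) and any integer \(k\ge0\), by \eqref{eqDerivatives} and the monotonicity of \(g\),
\[
\Bigl|\frac{\partial^k}{\partial\tau^k}(\Delta g)(\tau z)\Bigr|
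\le C|z|^k\,\frac{g(\kappa\tau z)}{|\tau z|^{k+2}}
\le C\,\frac{g(\kappa z)}{|z|^2}.
\]
Since \(0\le 1-\cos z_1\le2\min{\{|z|^2,1\}}\), Lemma~\ref{lemmaElementary} allows us to differentiate under the integral sign and gives \(|h^{(k)}|\le CM(1)\) in \((1,\infty)\).
The chain rule concludes the proof.
\end{proof}

\section{Construction of the inverse kernel}

We now build \(V\) as a superposition of Schwartz fields, each of which recovers \(u\) at one scale.

\begin{proof}[Proof of Theorem~\ref{theoremGeneral}]
For \(\lambda>0\), the kernel \(z\mapsto\lambda^dg(\lambda z)\) is admissible with the same constants in \eqref{eqDerivatives}.
Its mass in \(B_1\) is \(M(\lambda)\), and its symbol \eqref{eqSymbol} is \(\psi_\lambda(\xi)=\lambda^2\psi(\xi/\lambda)\).
By Proposition~\ref{propositionAnnulus},
\begin{equation}\label{eqAllScales}
\psi_\lambda\ge M(\lambda)/32
\quad\text{and}\quad
|\partial^\nu\psi_\lambda|\le CM(\lambda)
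\quad\text{in }\Omega,
\end{equation}
with \(C\) independent of \(\lambda\).
In particular, \(\psi\) is smooth and positive in \(\R^d\setminus\{0\}\).

Fix a nonnegative radial function \(\varphi\in C_c^\infty(\Omega)\), normalized so that
\begin{equation}\label{eqCalderon}
\int_0^\infty\varphi(\lambda\xi)\frac{\mathrm{d}\lambda}{\lambda}=1
\quad\text{for all }\xi\ne0,
\end{equation}
and define Schwartz fields \(W_\lambda\) and \(V_\lambda\) by
\[
\widehat{W_\lambda}(\xi)=\frac{-i\xi\,\varphi(\xi)}{\psi_\lambda(\xi)}
\quad\text{and}\quad
V_\lambda(x)=\frac1{\lambda^d}W_\lambda\Bigl(\frac x\lambda\Bigr).
\]
They take values in \(\R^d\), since \(\widehat{W_\lambda}\) is odd and purely imaginary.
By Fourier inversion, \(\partial^\nu V_\lambda(x)\) is continuous in \((\lambda,x)\).

The field \(\widehat{W_\lambda}\) is supported in \(\Omega\), and by \eqref{eqAllScales} each of its derivatives is bounded by \(C/M(\lambda)\).
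Integrating by parts in the inversion formula, we get
\[
|\partial^\nu W_\lambda(x)|\le\frac{C}{M(\lambda)\,(1+|x|)^{d+|\nu|+1}}.
\]
Since \(M(\lambda)/\lambda\) is the average of \(\sigma_df\) over \((0,\lambda)\), it is non-increasing.
Thus, for \(x\ne0\),
\[
\frac{\lambda}{M(\lambda)}\le\frac{\lambda+|x|}{M(\lambda+|x|)}\le\frac{\lambda+|x|}{M(|x|)},
\]
and therefore
\begin{equation}\label{eqPieces}
|\partial^\nu V_\lambda(x)|
\le\frac{C\lambda}{M(\lambda)\,(\lambda+|x|)^{d+|\nu|+1}}
\le\frac{C}{M(|x|)\,(\lambda+|x|)^{d+|\nu|}}.
\end{equation}
As \(d\ge2\), the right-hand side is integrable with respect to \(\lambda\), locally uniformly in \(x\ne0\).
Hence
\[
V\coloneqq\int_0^\infty V_\lambda\dif\lambda
\]
is smooth in \(\R^d\setminus\{0\}\), and integration of \eqref{eqPieces} gives \eqref{eqMassBound}.

Let \(u\in C_c^\infty(\R^d)\).
By \eqref{eqPieces}, we have \(\int_0^\infty|V_\lambda(y)|\dif\lambda\le C/(|y|^{d-1}M(|y|))\).
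This function of \(y\) is integrable in \(B_1\), by the assumption on \(M\), and bounded outside \(B_1\).
Since \(\G u\) is bounded and integrable, \(V_\lambda(y)\cdot\G u(x-y)\) is integrable in \((\lambda,y)\) for every \(x\).
By Proposition~\ref{propositionSymbol},
\[
\widehat{V_\lambda}(\xi)\cdot\widehat{\G u}(\xi)
=\frac{\varphi(\lambda\xi)}{\lambda\,\psi(\xi)}\,(-i\xi)\cdot\widehat{\G u}(\xi)
=\frac{\varphi(\lambda\xi)}{\lambda}\,\widehat u(\xi).
\]
Fubini's theorem, Fourier inversion and \eqref{eqCalderon} then yield, for every \(x\in\R^d\),
\begin{align*}
V*\G u(x)&=\int_0^\infty V_\lambda*\G u(x)\dif\lambda\\
&=\frac1{(2\pi)^d}\int_0^\infty\int_{\R^d}\e^{ix\cdot\xi}\varphi(\lambda\xi)\,\widehat u(\xi)\dif\xi\,\frac{\mathrm{d}\lambda}{\lambda}
=u(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMain}]
We check the assumptions of Theorem~\ref{theoremGeneral}.
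As \(f\) is non-increasing and vanishes at infinity, \(g\) is nonnegative and radially non-increasing.
It is locally integrable and satisfies \eqref{eqIntegrability} because \(s<1\) and \(t>0\).

Take \(\kappa=r/R\).
For \(0<|x|\le R\), the left-hand side of \eqref{eqDerivatives} is at most \(C/|x|^{d-1+s}\), which is a constant multiple of \(g(\kappa x)\) since \(|\kappa x|\le r\).
For \(|x|>R\), it is at most \(Cg(x)\le Cg(\kappa x)\).
Hence \(g\) is admissible.

Finally, \(M\) is non-decreasing and equals \(\sigma_da\lambda^{1-s}/(1-s)\) for \(\lambda\le r\), so that \(M(\lambda)\ge c\min{\{\lambda^{1-s},1\}}\) for some \(c>0\).
Thus \(\int_0^1\mathrm{d}\lambda/M(\lambda)<\infty\), and \eqref{eqPowerBounds} follows from \eqref{eqMassBound}.
When \(b>0\) and \(t<1\), the improved bound follows from \(M(\lambda)\ge\sigma_d\lambda f(\lambda)=\sigma_db\lambda^{1-t}\) for \(\lambda\ge R\).
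\end{proof}

\end{document}
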